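# Excitonic Phase Transition Induced by Hybridization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybridization has been argued to rule out a sharp excitonic transition in the two-band model. We prove that at strong coupling this model has spontaneous excitonic order, at zero and at low temperature, in every dimension $d\ge2$. This holds for every mass ratio $0<\alpha<1$ and every nonzero ratio of the local hybridization to the band shift. In two dimensions the order at positive temperature is impossible without hybridization. For odd-parity hybridization we prove electronic ferroelectricity. In both cases we obtain the exact strong-coupling limit of the order parameter.

&nbsp;

Transport anomalies of rare-earth chalcogenides under pressure [1], and later photoemission on Ta$_2$NiSe$_5$ [2], have been read as signs of a transition to an excitonic insulator. Continentino, Japiassú and Troper [3] objected that the bands of a real crystal are mixed. A local hybridization $V$ couples to the excitonic amplitude as a field couples to a magnetization, and they concluded that their two-band model has no true excitonic transition when $V\neq0$.

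Later work suggested otherwise. Portengen, Östreich and Sham proposed that excitonic order can produce ferroelectricity [4]. Batista and collaborators mapped the model onto a spin system and argued that hybridization leaves an Ising-like ordered state [5]. Related conclusions were reached in [6,7]. These studies rest on mean-field theory, symmetry analysis, truncated expansions or numerics.

Three rigorous results come closest. The Lee–Yang theorem of Rayudu, Misawa, Zhao and Takahashi [8] supports Ref. [3] for large $V$, and for all $V\ne0$ when the bands are mirror images of each other. Datta, Fernández and Fröhlich proved staggered density order when one band is almost flat [9]. Mishra and Senthilkumar obtain Néel order in the strongly coupled Hubbard model [10], which corresponds to identical, unshifted and unhybridized bands. We know of no proof of excitonic order for hybridized bands of comparable width, or of electronic ferroelectricity in this model.

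Here we prove both. We start from the product ground states that Kurmann, Thomas and Müller found for antiferromagnets at a special field [11]. Quantum Pirogov–Sinai theory [12] does not apply to them directly, because they are not orthogonal and the noncommuting terms are not small. We coarse-grain space and time, as Yarotsky did for a unique ground state [13], and use exponential weights of Combes–Thomas type [14]. The main technical step is a Peierls bound that needs no small quantum term.

We work on the hypercubic lattice, $d\ge2$, with the Hamiltonian

$$H=t\sum_eK_e+\sum_x\Big[\tfrac\beta2(n^a_x-n^b_x)+2VX_x+\tfrac G2(n_x-1)^2-\mu(n_x-1)\Big],\tag{1}$$

$$K_e=-\big(\alpha a_x^\dagger a_y+b_x^\dagger b_y+v\,a_x^\dagger b_y-v\,b_x^\dagger a_y+{\rm h.c.}\big),\qquad X_x=\tfrac12\big(a_x^\dagger b_x+b_x^\dagger a_x\big).$$

Here $a,b$ are spinless fermions, $n_x=n^a_x+n^b_x$, $t>0$, and $e=(x,y)$ runs over the bonds with $y=x+\hat\jmath$, $j=1,\dots,d$. With $\epsilon_k=-2t\sum_j\cos k_j$, the bands are $\alpha\epsilon_k+\beta/2$ and $\epsilon_k-\beta/2$, which is the homothetic form of Ref. [3]. They are mixed by $V_k=V-2itv\sum_j\sin k_j$. An electron–hole attraction is a repulsion between $a$ and $b$ electrons, so $G>0$. (Ref. [3] prints the quartic term with the opposite sign. We follow its stated meaning, as in [4,5].) We set $\eta=t/G$ and $J=t^2/G$, and consider two cases.

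In the *local case*, which is the model of Ref. [3], $v=0$ and $0<\alpha<1$. We put $\zeta_x=(-1)^{x_1+\dots+x_d}$, choose any angle $\phi$ with $\sin2\phi\ne0$, and define

$$\beta_*=2dJ(1+\alpha)^2\cos\phi,\quad V_*=2dJ\sqrt\alpha\,(1+\alpha)\sin\phi,\quad \Delta_*=\frac{\sqrt\alpha\,(1-\alpha)|\sin\phi\cos\phi|}{4\alpha+(1-\alpha)^2\sin^2\phi}.\tag{2}$$

The ratio $V_*/\beta_*$ takes every nonzero value.

In the *odd case* the orbitals have opposite parity and the gap is direct: $V=0$, $\alpha<0$ and $0<v^2<|\alpha|$. We put $\zeta_x=1$ and

$$\beta_*=2dJ(1-\alpha)\sqrt{(1-\alpha)^2-4v^2},\qquad V_*=0,\qquad \Delta_*=\frac{|v|}{1-\alpha}.\tag{3}$$

In each case a symmetry of $H$ reverses $\sum_x\zeta_xX_x$. In the local case it is the reflection $x_1\to-1-x_1$. In the odd case it is the inversion $x_j\to-1-x_j$ combined with $b\to-b$. Hence the free energy per site $f(T,\lambda)$ of $H-\lambda\sum_x\zeta_xX_x$, taken in the thermodynamic limit, is even and concave in $\lambda$. The spontaneous excitonic amplitude is $\Delta(T)=-\partial_\lambda f(T,0^+)$. Our result is the following.

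*In either case, for every $\delta_0>0$ there is $\eta_0>0$, depending only on $\delta_0$, $d$, $\alpha$ and $\phi$ or $v$, such that*

$$|\Delta(T)-\Delta_*|\le\delta_0\tag{4}$$

*whenever $t/G\le\eta_0$, $\ |\beta-\beta_*|+|V-V_*|\le\eta_0J$, $\ |\mu|\le G/4$ and $0\le T\le\eta_0J$.*

Below, $C$ denotes constants that depend only on $d,\alpha,\phi,v$.

We first carry out the strong-coupling transformation [15,9] in a strictly local form. Let

$$D_x=\frac{(n_x-1)^2}{2\eta^2}-\frac\mu J(n_x-1)\ \ge\ \frac{(n_x-1)^2}{4\eta^2}.$$

For a set $Z$ of sites put $\|\psi\|_Z^2=\langle\psi,(1+\sum_{x\in Z}D_x)\psi\rangle$. We say that an operator $Y$ supported in $Z$ has *size* $\varepsilon$ if $|\langle\psi',Y\psi\rangle|\le\varepsilon\|\psi'\|_Z\|\psi\|_Z$ for all $\psi,\psi'$. If $E_Z$ projects on single occupancy of every site of $Z$, then $\|(1-E_Z)\psi\|\le2\eta\|\psi\|_Z$. Therefore $Y-E_ZYE_Z$ has size $4\eta\|Y\|$, and $(1-E_Z)Y(1-E_Z)$ has size $4\eta^2\|Y\|$.

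Write $K_e=K_e^++K_e^0+K_e^-$, where the three parts change $\mathcal D=\frac12\sum_x(n_x-1)^2$ by $1,0,-1$. The operator $S_e=K_e^+-K_e^-$ obeys $[S_e,\mathcal D]=-K_e^+-K_e^-$. Sort the bonds into $2d$ classes of disjoint bonds, by their direction $j$ and the parity of $x_j$. Let $U$ be the product of the unitaries $e^{\eta S_e}$, taken class by class. It commutes with the symmetry, with even translations and with the particle number, and it enlarges supports by at most $2d$. Taylor's formula, applied to each local term, gives

$$U\Big(\eta^{-2}\mathcal D+\eta^{-1}\sum_eK_e\Big)U^\dagger=\eta^{-2}\mathcal D+\sum_e\big(\eta^{-1}K_e^0+[K_e^+,K_e^-]\big)+H_2+H_3.\tag{5}$$

Here $H_3$ consists of local terms of norm at most $C\eta$. The terms of $H_2$ are bounded multiples of $[S_e,K^0_{e'}]$ and, for overlapping $e\ne e'$, of $[S_e,K_{e'}^++K_{e'}^-]$.

Each term of $H_2$ vanishes between singly occupied states. Indeed $K^0$ annihilates such states, and hops on two different bonds cannot restore the occupations. Also $K_e^0=(1-E_e)K_e^0(1-E_e)$. So, up to terms of size $C\eta$, the right side of Eq. (5) is $\eta^{-2}\mathcal D-\sum_eE_eK_e^-K_e^+E_e$.

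On a singly occupied bond we use the basis

$$|0\rangle=\frac{ab-ba}{\sqrt2},\quad|1\rangle=\frac{aa+bb}{\sqrt2},\quad|2\rangle=\frac{aa-bb}{\sqrt2},\quad|3\rangle=\frac{ab+ba}{\sqrt2}.$$

Up to sign, $K_e^+$ produces the two doubly occupied states with amplitudes $\psi_{ab}-\alpha\psi_{ba}-v(\psi_{aa}+\psi_{bb})$ and $\alpha\psi_{ab}-\psi_{ba}-v(\psi_{aa}+\psi_{bb})$. Sharing the $\beta_*$ and $V_*$ terms of each site among its $2d$ bonds, we get the bond operator

$$h^0=-|y_0\rangle\langle y_0|-(1-\alpha)^2|3\rangle\langle3|+\Big(\frac{\beta_*}{2dJ}|1\rangle\langle2|+\frac{V_*}{dJ}|1\rangle\langle3|+{\rm h.c.}\Big),\tag{6}$$

where $|y_0\rangle=(1+\alpha)|0\rangle-2v|1\rangle$. For the orbitals $u(\theta)=\cos\frac\theta2\,a+\sin\frac\theta2\,b$ we have

$$\sqrt2\,u(\theta)\otimes u(\theta')=\sin\tfrac{\theta'-\theta}2|0\rangle+\cos\tfrac{\theta-\theta'}2|1\rangle+\cos\tfrac{\theta+\theta'}2|2\rangle+\sin\tfrac{\theta+\theta'}2|3\rangle.\tag{7}$$

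In the local case Eq. (2) gives

$$h\equiv h^0+(1+\alpha)^2=|y_1\rangle\langle y_1|+|y_2\rangle\langle y_2|,\tag{8}$$

with $|y_1\rangle=2\sqrt\alpha\,|3\rangle+(1+\alpha)\sin\phi\,|1\rangle$ and $|y_2\rangle=(1+\alpha)(|2\rangle+\cos\phi\,|1\rangle)$. We define $\vartheta\in(0,\pi/2)$ and $\theta_0$ by

$$\tan\vartheta=\frac{(1-\alpha)|\sin\phi|}{2\sqrt\alpha},\quad\cos\theta_0=-\cos\phi\cos\vartheta,\quad\sin\theta_0=-\frac{1+\alpha}{2\sqrt\alpha}\sin\phi\cos\vartheta .$$

In the odd case we take $\theta_0=\pi$ and $\sin\vartheta=2|v|/(1-\alpha)$, again with $\vartheta\in(0,\pi/2)$. We add to each bond the term $g(X_y-X_x)=g(|2\rangle\langle0|+{\rm h.c.})$, where $g=2v(1+\alpha)/\cos\vartheta$. These terms sum to zero on a torus. With $|y_3\rangle=|2\rangle+\cos\vartheta\,|1\rangle$ we get

$$h\equiv h^0+g(X_y-X_x)+(1-\alpha)^2=(1-\alpha)^2|y_3\rangle\langle y_3|+g\big(|y_3\rangle\langle0|+{\rm h.c.}\big)+4|\alpha|\,|0\rangle\langle0|.\tag{9}$$

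The $2\times2$ coefficient matrix has determinant $4(1-\alpha)^2(|\alpha|-v^2)/\cos^2\vartheta>0$.

In both cases $h$ is therefore nonnegative and of rank two. By Eq. (7) its kernel is spanned by $u_x^+\otimes u_y^+$ and $u_x^-\otimes u_y^-$, where $u_x^\pm=u(\theta_0\pm\zeta_x\vartheta)$. In these product states the spatial average of $\zeta_xX_x$ is $\pm\frac12\cos\theta_0\sin\vartheta$. This equals $\pm\Delta_*$, after exchanging the names $\pm$ if necessary.

Let $h_e$ equal $h$ on the range of $E_e$ and $1$ on its complement. We have shown that

$$UHU^\dagger/J={\rm const}+\sum_eh_e+\sum_x(D_x+Y_x),\tag{10}$$

where the $Y_x$ are self-adjoint, even in the fermions, of bounded range and of size $C\eta_0$.

Next we bound the gap of $\sum_eh_e$ on a connected set of $n$ sites. The sum conserves every $n_x$, and it is at least $1$ unless all $n_x=1$. In that sector let $\pi_x^\pm$ be the oblique projection with $\pi_x^\pm u_x^\pm=u_x^\pm$ and $\pi_x^\pm u_x^\mp=0$. The operator $\pi_x^+-\pi_y^+$ annihilates the kernel of $h_e$, so $\|(\pi_x^+-\pi_y^+)\psi\|^2\le C\langle\psi,h_e\psi\rangle$. Fix a site $o$ and let $\mathcal E=\langle\psi,\sum_eh_e\psi\rangle$. Summing along a path gives $\|(\pi_o^+-\pi_x^+)\psi\|^2\le Cn\mathcal E$.

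Now $\pi_x^-\pi_o^+=\pi_o^+(\pi_o^+-\pi_x^+)$. The squared distance of $\pi_o^+\psi$ from the line through $\bigotimes_xu_x^+$ is therefore at most

$$\sum_x\big\|(1-|u_x^+\rangle\langle u_x^+|)\pi_o^+\psi\big\|^2\le\sum_x\|\pi_x^-\pi_o^+\psi\|^2\le Cn^2\mathcal E.\tag{11}$$

The same holds with the signs reversed, and $\psi=\pi_o^+\psi+\pi_o^-\psi$. So the two product states span the kernel, and the gap is at least $1/(Cn^2)$.

We now group the sites into cubic *cells* $i$ of large even side $r$. The two product states $\Psi_i^\pm$ of a cell have overlap $\omega=(\cos\vartheta)^{r^d}$. The vectors

$$\Omega_i^\pm=\frac{\Psi_i^++\Psi_i^-}{2\sqrt{1+\omega}}\pm\frac{\Psi_i^+-\Psi_i^-}{2\sqrt{1-\omega}}$$

are orthonormal, have even fermion number and lie within $C\omega$ of $\Psi_i^\pm$. The symmetry exchanges their projectors $P_i^\pm$. Let $N_i$ be the cube of $3^d$ cells centred on $i$, and define the commuting defect projectors

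$$q_i=1-\prod_{j\in N_i}P_j^+-\prod_{j\in N_i}P_j^-.$$

Write $\sum_eh_e=\sum_i\hat A_i$ by sharing each bond equally among the cubes $N_i$ that contain it. Let $\hat q_i$ project on the range of $\hat A_i$. By Eq. (11), $\gamma\hat q_i\le\hat A_i\le Cr^d$ with $\gamma=r^{-2d}/C\le1$, and $\|\hat q_i-q_i\|\le C\omega$. Define $\gamma A_i=q_i[\hat A_i+\gamma(1-\hat q_i)]q_i$, which differs from $\hat A_i$ by at most $Cr^d\omega$ in norm. Dropping the constant in Eq. (10) and dividing by $\gamma$, we obtain

$$H'=\sum_i(D_i+A_i+W_i),\qquad q_i\le A_i\le Mq_i,\qquad|\langle\psi',W_i\psi\rangle|\le\varepsilon\|\psi'\|_i\|\psi\|_i.\tag{12}$$

Here $D_i=\gamma^{-1}\sum_{x\in i}D_x\ge0$ annihilates $\Omega_i^\pm$, and $\|\psi\|_i^2=\langle\psi,(1+\sum_{j\in N_i}D_j)\psi\rangle$. The terms $A_i$ and $W_i$ are supported in $N_i$ and are covariant under cell translations. The parameters and the rescaled temperature are

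$$M=Cr^{3d}\ge2,\qquad\varepsilon=Cr^{3d}(\eta_0+\omega),\qquad T'=T/(\gamma J).\tag{13}$$

To *freeze* a cell will mean to compress $H'$ to the subspace in which that cell is in $\Omega^+$ or $\Omega^-$. Let $\langle\cdot\rangle_\Lambda$ be the Gibbs state with all cells outside a box $\Lambda$ frozen in $\Omega^+$, where $\Lambda$ is a union of the blocks defined below. We prove the following criterion.

*For every $\delta\in(0,1)$ there are $k=k(d,\delta)$ and $T_0=T_0(d,\delta,M,r)>0$ such that, if $\varepsilon\le M^{-k}$ and $0<T'\le T_0$, then*

$$\langle1-P_i^+\rangle_\Lambda\le\delta\quad\text{for all }\Lambda\text{ and }i.\tag{14}$$

The polynomial dependence on $M$ is what makes the criterion usable, since $\omega$ decreases faster than any power of $r$.

By symmetry $W_i$ has the same expectation in the two states $\bigotimes_j\Omega_j^\pm$. For the proof we subtract this number, which replaces $\varepsilon$ by $2\varepsilon$. Put $c=4^{-d-1}$ and $\nu=2^{2^d}$, and let $\kappa=\kappa(d,\delta)>0$ be a small number to be fixed at the end. We choose $\tau_0\ge1$ and $\ell$, and restrict $\varepsilon$, by

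$$3e^{1-c\tau_0/2}\le\kappa,\quad4\nu(M+1)e^{-c\tau_0/2}\le1,\quad\ell=\lceil16M\tau_0\rceil,\quad4\nu\tau_0e^{\tau_0}(\ell+2)^d\varepsilon\le1.\tag{15}$$

We can take $\tau_0=O(\log M)$, so the last condition follows from $\varepsilon\le M^{-k}$ for a suitable $k(d,\delta)$.

Group the cells into cubic *blocks* $B$ of $\ell^d$ cells, and put $P_B^\pm=\prod_{i\in B}P_i^\pm$. Distances and adjacency always refer to the maximum norm. For small $T'$ we can write $1/T'=m\tau$, with $\tau\in[\tau_0,2\tau_0]$ and an integer $m\ge(r\ell)^d\log4$.

Give each block a label $\sigma_B\in\{+,-,0\}$, with $\sigma_B=+$ outside $\Lambda$. Let $P_\sigma=\prod_{\sigma_B\ne0}P_B^{\sigma_B}$ and

$$\mathcal T(\sigma)=\sum_{\sigma'}(-1)^{\#\{B:\,\sigma'_B\ne\sigma_B\}}P_{\sigma'}\exp(-\tau P_{\sigma'}H'P_{\sigma'}),\tag{16}$$

where $\sigma'$ agrees with $\sigma$ wherever $\sigma_B\neq0$. A sign thus freezes the block for the whole time $\tau$, while $0$ stands for the free evolution minus the two frozen ones. By inclusion and exclusion, $\sum_\sigma\mathcal T(\sigma)$ is the full evolution operator in $\Lambda$.

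Call a block *bad* if it has label $0$, or if it has a sign and is adjacent to a block of the opposite sign. With $\mathcal B$ the set of bad blocks, we claim that

$$\|\mathcal T(\sigma)\|\le\kappa^{|\mathcal B|}.\tag{17}$$

To prove this, decompose each block of label $0$ by $1=P_B^++P_B^-+(1-P_B^+-P_B^-)$. This splits the range of $P_\sigma$ into at most $3^{|\mathcal B|}$ subspaces. Take $\psi$ in one of them. Let $\mathcal Y$ be the set of blocks of label $0$ for which the projector is $P_B^+$ or $P_B^-$, and call that projector $p_B$. For $S\subset\mathcal Y$ define

$$\Pi_S=P_\sigma\!\!\prod_{B\in\mathcal Y\setminus S}\!\!p_B,\qquad Q_S=\prod_{B\in S}(1-p_B),\qquad\psi_S(s)=\sum_{R\subset S}(-1)^{|S\setminus R|}e^{-s\Pi_RH'\Pi_R}\psi .$$

Then $\mathcal T(\sigma)\psi=\psi_{\mathcal Y}(\tau)$ and $\Pi_S\psi_S=\psi_S$. At $s=0$ only $\psi_\emptyset=\psi$ is nonzero. Moreover

$$\frac{d\psi_S}{ds}=-\sum_{R\subset S}\Pi_SQ_{S\setminus R}H'\psi_R.\tag{18}$$

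One checks this by summing over $S\subset S'$ and using $\sum_{S:\,R\subset S\subset S'}\Pi_SQ_{S\setminus R}=\Pi_{S'}$.

We measure how close the nearest defect is to $B$ by the operator

$$F_B=\max_i\,L_B(i)\,q_i,\qquad L_B(i)=\max\{0,\,1-{\rm dist}(i,B)/\ell\}.$$

It satisfies $c\sum_BF_B\le c\,3^d\sum_iq_i\le\frac14\sum_iq_i$. Introduce the weights

$$\Phi_S(s)=cs\sum_{B\in\mathcal B}F_B-c\tau\!\!\sum_{B\in(\mathcal B\setminus\mathcal Y)\cup S}\!\!F_B,\qquad\chi_S=e^{c\tau|S|/2}e^{\Phi_S}\psi_S.\tag{19}$$

A term of $H'$ supported in $N_i$ contributes to Eq. (18) only if every $B\in S\setminus R$ meets $N_i$. For given $i$ and $S$ this leaves at most $\nu$ sets $R$, and conversely. Consider such a block after the term and $1-p_B$ have acted. Its cells outside $N_i$ keep their original sign, but not all of its cells do. Hence it contains a defect, and $F_B=1$. It follows that

$$\frac{d\chi_S}{ds}=c\sum_{B\in\mathcal B}F_B\,\chi_S-\sum_{R\subset S}e^{-c\tau|S\setminus R|/2}\,\Pi_SQ_{S\setminus R}\,e^{\Phi_R}H'e^{-\Phi_R}\chi_R.\tag{20}$$

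We estimate the three parts of $H'$ in turn, writing $[\![O]\!]=\sum_S\langle\chi_S,O\chi_S\rangle$. The operators $D_i$ commute with all the projectors and weights. They occur only for $R=S$, and contribute $-[\![\sum_iD_i]\!]$ to $\frac12\frac d{ds}[\![1]\!]$.

The term $A_i=q_iA_iq_i$ acts only in the presence of a defect at $i$, so it changes $F_B$ very little. To see this, let $F'_B$ be the maximum of $L_B(i)$ and of the $L_B(j)q_j$ with $|j-i|>2$. It commutes with $A_i$ and $W_i$. On the range of $q_i$ we have $0\le F_B-F'_B\le2/\ell$, and $F_B=F_B'$ for all but $4^d$ blocks. Each $F_B$ enters $\Phi_R$ with a coefficient of modulus at most $c\tau$. Hence $e^{\Phi_R}A_ie^{-\Phi_R}=e^\Xi A_ie^{-\Xi}$, where $\Xi$ commutes with $q_i$ and $\|\Xi\|\le\tau/(2\ell)$. This gives

$$\|e^{\Phi_R}A_ie^{-\Phi_R}-A_i\|\le M(e^{\tau/\ell}-1)\le\tfrac14 .$$

The terms with $R=S$ therefore contribute at most $-\frac34[\![q_i]\!]$. By the Schwarz inequality, those with $R\ne S$ contribute at most $\nu(M+1)e^{-c\tau/2}[\![q_i]\!]\le\frac14[\![q_i]\!]$.

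For $W_i$ we use only $\|F_B-F'_B\|\le1$. The same representation then holds with $\|\Xi\|\le\tau/4$, and $\Xi$ commutes with every $D_j$. The conjugated term thus obeys the bound in Eq. (12) with constant $2\varepsilon e^{\tau_0}$. By our subtraction, $P_\sigma W_iP_\sigma=0$ unless $N_i$ meets a bad block, which leaves at most $(\ell+2)^d|\mathcal B|$ cells. Their total contribution is at most

$$2\nu\varepsilon e^{\tau_0}\Big((\ell+2)^d|\mathcal B|\,[\![1]\!]+3^d[\![{\textstyle\sum_i}D_i]\!]\Big)\le\frac{|\mathcal B|}\tau[\![1]\!]+[\![{\textstyle\sum_i}D_i]\!].$$

Adding these estimates and the first term of Eq. (20), we find $\frac12\frac d{ds}[\![1]\!]\le|\mathcal B|\,[\![1]\!]/\tau$. At $s=0$ we have $F_B\psi=\psi$ for every $B\in\mathcal B\setminus\mathcal Y$. At $s=\tau$ we have $\Phi_{\mathcal Y}=0$. Therefore

$$e^{c\tau|\mathcal Y|/2}\|\psi_{\mathcal Y}(\tau)\|\le e^{|\mathcal B|}e^{-c\tau|\mathcal B\setminus\mathcal Y|}\|\psi\|.$$

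Summing over the subspaces gives $\|\mathcal T(\sigma)\|\le(3e^{1-c\tau/2})^{|\mathcal B|}$, which proves Eq. (17).

With this bound the contour method [12,16] can be applied. The partition function is the sum of

$$w(\sigma)={\rm Tr}\,\mathcal T(\sigma_m)\cdots\mathcal T(\sigma_1)$$

over labellings $\sigma$ of the space-time lattice of blocks, $\mathbb Z^d\times\mathbb Z_m$. Call a point *regular* if it and all its neighbours carry the same sign. A *contour* $\Gamma$ is a connected component of the irregular points, together with the labels on it and next to it.

In each component of the complement of $\Gamma$, the points adjacent to $\Gamma$ have a common sign. This follows from the argument of [17]. Mark the edges that join $\Gamma$ to a $+$ point of that component. Adjacent regular points agree, so every triangle has an even number of marked edges. The cycles of the lattice are generated by triangles and by one time circle far from $\Gamma$, so every cycle has an even number. If both signs occurred, a cycle through the component and $\Gamma$ would have exactly one.

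Extending these signs over the components defines a labelling whose only contour is $\Gamma$. We call its weight $w(\Gamma)$. Since $d\ge2$ there is just one infinite component, and its sign is the *type* of $\Gamma$. The finite components of sign $\pm$ form ${\rm Int}_\pm\Gamma$.

The weight $w(\sigma)$ is the product of the weights of its contours. In one time step, the terms of $P_\sigma H'P_\sigma$ that meet no bad block vanish. Terms that meet different connected clusters of bad blocks are even operators on disjoint sets of unfrozen modes. Hence Eq. (16) factorizes over these clusters. In the time direction, a run of zeros of a block either covers the whole circle or is closed at both ends by rank-one projectors on even vectors. Each run can thus be given its own copy of the modes of the block, and no fermionic sign arises. Different contours then act by even operators on disjoint modes, so the trace factorizes.

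A weight vanishes if opposite signs follow each other in time. Otherwise each point of $\Gamma$ is within distance one of a bad point, so $\Gamma$ contains at least $3^{-d-1}|\Gamma|$ bad points. Some time step has at most $|\Gamma|/m$ zeros, and by the choice of $m$ its operator has rank at most $e^{|\Gamma|}$. Equation (17) then gives

$$|w(\Gamma)|\le\kappa_1^{|\Gamma|},\qquad\kappa_1=e\,\kappa^{3^{-d-1}}.\tag{21}$$

For a finite set $\mathcal V$ with connected complement, let $Z^\pm(\mathcal V)$ be the sum of the weights of those labellings in which all points in or adjacent to the complement are regular of sign $\pm$. Our partition function is of this form, with $\Lambda$ enlarged by two layers. Summing over outermost contours and iterating gives

$$Z^\pm(\mathcal V)=\sum_{\{\Gamma\}}\prod_\Gamma z(\Gamma),\qquad z(\Gamma)=w(\Gamma)\frac{Z^\mp({\rm Int}_\mp\Gamma)}{Z^\pm({\rm Int}_\mp\Gamma)},\tag{22}$$

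where the sum runs over families of contours of type $\pm$ in $\mathcal V$ that do not touch.

At most $C_d^{\,j}$ contours of size $j$ contain or enclose a given point, with $C_d$ depending only on $d$. Suppose that translation-invariant activities obey $|z(\Gamma)|\le(e\kappa_1)^{|\Gamma|}$, with $\kappa_1$ small depending on $d$. The Kotecký–Preiss expansion [18] then has two consequences. First, $Z^\pm(\mathcal V)\ne0$ and $|\log Z^\pm(\mathcal V)-p^\pm|\mathcal V||\le\frac12|\partial\mathcal V|$, where $p^\pm$ are constants and $\partial\mathcal V$ is the outer boundary. Second, deleting a set of contours changes $\log Z^\pm$ by at most the sum of $|z(\Gamma)|e^{|\Gamma|}$ over that set.

The bound on $z$ follows by induction on $|{\rm Int}\,\Gamma|$, as in [16]. Keep only the contours with smaller interior, which leaves both partition functions in $z(\Gamma)$ unchanged. The symmetry maps the truncated activities of one type to those of the other, so $p^+=p^-$. Since $\partial\,{\rm Int}_\mp\Gamma\subset\Gamma$, the ratio in Eq. (22) is well defined and has modulus at most $e^{|\Gamma|}$. This closes the induction.

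Now insert $O=1-P_B^+$ next to $\mathcal T(\sigma_1)$, at the point $\xi=(B,1)$, and put $o^+=0$, $o^-=1$. We show by induction on $|\mathcal V|$ that the normalized sums obey $|\langle O\rangle^\pm_{\mathcal V}-o^\pm|\le\delta$. A labelling contributes to $O-o^\pm$ only if an outermost contour $\Gamma$ contains or encloses $\xi$. If $\xi\in\Gamma$, the insertion preserves Eq. (21). If $\xi\in{\rm Int}\,\Gamma$, it gives a factor of modulus at most $2$ by induction. The sum over the interior is thus at most $2(e\kappa_1)^{|\Gamma|}|Z^\pm({\rm Int}\,\Gamma)|$ in modulus.

The product of $Z^\pm({\rm Int}\,\Gamma)$ and the sum over the exterior is the sum in Eq. (22) with the contours that touch or enclose $\Gamma$ deleted. For small $\kappa_1$ its modulus is at most $e^{|\Gamma|}|Z^\pm(\mathcal V)|$. Hence

$$|\langle O\rangle^\pm_{\mathcal V}-o^\pm|\le2\sum_{j\ge1}(C_de^2\kappa_1)^j\le\delta$$

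once $\kappa(d,\delta)$ is small enough. This proves Eq. (14).

We can now derive Eq. (4). Let $O_i=r^{-d}\sum_{x\in i}\zeta_xX_x$. Then $\|O_i\|\le\frac12$ and $\|UO_iU^\dagger-O_i\|\le C\eta$. The matrix of $O_i$ between the vectors $\Omega_i^\pm$ is ${\rm diag}(\Delta_*,-\Delta_*)$, up to $C\omega$. Freezing the outside of $\Lambda$ changes the free energy only by a surface term. Equation (14) and the Peierls–Bogoliubov inequality therefore give, for all $\lambda>0$,

$$f(T,\lambda)\le f(T,0)-\lambda\big[\Delta_*-C(\sqrt\delta+\omega+\eta)\big].\tag{23}$$

This inequality passes to the limit $T\to0$, and it bounds $\Delta(T)$ from below by the bracket.

For the upper bound, the Schwarz inequality and $1-P_i^+-P_i^-\le q_i$ give $O_i\le\Delta_*+C\omega+\delta+q_i/\delta$. Equation (12) gives $H'\ge\sum_i(q_i-\varepsilon)$, because $3^d\varepsilon\le1$. The ground-state energy per cell of $H'-\delta\sum_iUO_iU^\dagger$ is thus at least $-\varepsilon-\delta[\Delta_*+\delta+C(\omega+\eta)]$. That of $H'$ is at most $\varepsilon$, and the entropy per cell is at most $r^d\log4$. By concavity of $f$,

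$$\Delta(T)\le\Delta_*+\delta+C(\omega+\eta)+\frac{2\varepsilon+T'r^d\log4}{\delta}.\tag{24}$$

Given $\delta_0$, we first choose $\delta$ small. We then choose $r$ so large that $Cr^{3d}\omega\le\frac12\min(M^{-k},\delta^2)$. Finally we choose $\eta_0$ so small that $\varepsilon\le\min(M^{-k},\delta^2)$ and $T'\le\min(T_0,\delta^2r^{-d})$. Equations (23) and (24) then give $|\Delta(T)-\Delta_*|\le C\sqrt\delta\le\delta_0$, which completes the proof.

We turn to the consequences, taking $\delta_0<\Delta_*$. At high temperature $f$ is analytic in $\lambda$ [19], so $\Delta=0$. There is therefore a sharp transition at a finite temperature $T_c\ge\eta_0J$, with the hybridization present. The argument of Ref. [3] misses it because $V$ is conjugate only to the uniform part of $\langle b^\dagger_xa_x\rangle$. In the local case the excitons order at the wave vector $(\pi,\dots,\pi)$ of the indirect gap. In the odd case it is the uniform amplitude that appears spontaneously. It breaks inversion, so this phase is the electronic ferroelectric of [4,5].

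In two dimensions the hybridization is necessary for this order. If $V=v=0$, the number of $a$ electrons is conserved, and the Mermin–Wagner theorem [20] gives $\Delta(T)=0$ for all $T>0$. For weak local mixing Eq. (2) becomes

$$\Delta_*\simeq\frac{1-\alpha^2}{4\alpha}\left|\frac{V_*}{\beta_*}\right|.$$

The product states also carry a staggered value of $\frac12(n^a-n^b)$. Its ratio to $\Delta_*$ is $|\tan\theta_0|=(1+\alpha)^2|V_*/\beta_*|/(2\alpha)$. For weak mixing the order is thus mainly excitonic, and is not a by-product of a density wave.

The local case also has a transition at $T=0$ as $V$ increases. Ref. [8] proves a gap of at least $h/8$ for any Hamiltonian made of a positive semidefinite hopping matrix, arbitrary pairing terms, attractions $-|U_{ij}|(n_i-\frac12)(n_j-\frac12)$ and a field $h\sum_in_i$ with $h>0$. Pass to the orbitals $(a\pm b)/\sqrt2$ and exchange particles and holes in the lower one. Then $H-\lambda O$, with $O=\sum_x\zeta_xX_x$, takes this form with $h=|V|-(1+\alpha)dt-|\mu|-|\lambda|/2$.

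When $h>0$ the ground state is unique, by continuity from large $|V|$. Second-order perturbation theory then bounds the second $\lambda$-derivative of its energy by $(8/h)^2\|[O,[H,O]]\|$, which is at most proportional to the volume. So $\Delta(0)=0$ for $|V|>(1+\alpha)dt+|\mu|$, while $\Delta(0)>0$ near $V_*$.

In conclusion, hybridization does not exclude a true excitonic transition in the two-band model, and in two dimensions it is what permits excitonic long-range order at positive temperature. We proved this for local mixing at every mass ratio $0<\alpha<1$, and for odd-parity mixing throughout $0<v^2<|\alpha|$, with the limiting order parameters given by Eqs. (2) and (3). The proof is confined to strong coupling and to a neighbourhood of $(\beta_*,V_*)$, and $\eta_0$ is not uniform as the mixing tends to zero. It does not locate the phase boundary or determine the critical exponents.
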